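\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem 1.1}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pa}{\partial}
\newcommand{\tS}{{\mathsf S}}
\newcommand{\tZ}{{\mathsf Z}}

\begin{document}

\title[Legendrian knots in $P\times\R$ via coverings]{Legendrian knots in the product of a punctured Riemann surface and the real line via coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Bj\"orklund's theorem that, for a punctured Riemann surface $P$, every class in $H_1(P\times\R)$ contains arbitrarily many Legendrian knots which are formally isotopic but not Legendrian isotopic. A covering space reduces the problem to one family of fronts on a cylinder, and these are told apart by counting rulings.
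\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a punctured Riemann surface with an exact area form $d\theta$, as in Subsection \ref{form}. We give $P\times\R$ the contact structure $\xi=\ker\alpha$, where $\alpha=dz-\theta$. A knot tangent to $\xi$ is \emph{Legendrian}, and an isotopy through such knots is a \emph{Legendrian isotopy}. A \emph{formal Legendrian isotopy} between two oriented Legendrian knots consists of a smooth isotopy $\kappa_t$, $0\le t\le1$, between them and a deformation of the velocity fields of the knots $\kappa_t$ into fields $v_t$ tangent to $\xi$. The deformation goes through nowhere vanishing fields and is constant for $t=0,1$. The frames $(v_t,Jv_t,\pa_z)$, with $J$ the complex structure which $\xi$ inherits from $P$, then form a formal isotopy in the sense of \cite{BJ} as well.

The first knots which are formally but not Legendrian isotopic were found in $\R^3$ by Chekanov \cite{CH} and Eliashberg \cite{EL}. Epstein, Fuchs and Meyer \cite{EFM} found arbitrarily large families among the twist knots. Ng and Traynor \cite{NT} obtained examples in the jet space $J^1(S^1)$ by joining the ends of long knots. Bj\"orklund \cite{BJ} treated all homology classes in $P\times\R$. His proof rests on the holomorphic curve invariant of Ekholm, Etnyre and Sullivan \cite{EES}. He develops front diagrams for a handle decomposition of $P$, builds a knot with vanishing differential in each nonzero class, attaches copies of Chekanov's knots and computes linearized contact homology. Recently Eagles and Rong \cite{ER} gave a related example in a thickened closed surface, again by means of a differential graded algebra.

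Our proof uses neither contact homology nor diagrams on $P$. The covering of $P\times\R$ associated to a noncontractible loop is an open subset of $J^1(S^1)$ and has only finitely many deck transformations, see Section \ref{covers}. Since Legendrian isotopies lift, a single family of knots in $J^1(S^1)$ serves for all surfaces and all such loops. In Section \ref{examples} we write down this family and deduce the following.

\begin{theorem}[Bj\"orklund]\label{main}
Let $h\in H_1(P\times\R)$ and $k\ge1$. Then $h$ is represented by $k$ Legendrian knots, any two of which are formally Legendrian isotopic and no two of which are Legendrian isotopic.
\end{theorem}

What we contribute is the reduction to $J^1(S^1)$. The idea of lifting a Legendrian isotopy to a covering has been used for other purposes, for instance by Chernov and Nemirovski \cite{CN} and by Chernov and Sadykov \cite{CS}. The tools which we apply in $J^1(S^1)$ are known. Rulings are due to Chekanov and Pushkar \cite{CP} and to Fuchs \cite{FU}. The tangles $\tS$ and $\tZ$ and the count of rulings in Section \ref{examples} are adapted from the work of Etnyre, Ng and V\'ertesi on twist knots \cite[Section 3]{ENV}, and the device of adding a distant component before counting appears in Rutherford \cite[Section 4.1]{RU}. We prove what we need about rulings, including their invariance, so that the only outside inputs are standard topology and the basic facts about fronts.

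\section{Preliminaries}\label{prel}

This section fixes the contact form and the notation for fronts, and records a standard criterion for formal isotopy.

\subsection{The contact form on $P\times\R$}\label{form}
The surface $P$ is a closed connected Riemann surface with a finite nonempty set removed, so $\pi_1(P)$ is free. Apart from $d\theta$ being an area form, our only assumption is that
\begin{equation}\label{area}
\text{every neighborhood of every puncture has infinite area.}
\end{equation}
The forms of \cite[Section 2.1]{BJ} satisfy this. There one starts from a compact surface $P_0$ whose Liouville field points out of $\pa P_0$ and attaches cylindrical ends, along which the Liouville flow $\phi^s$ expands area exponentially.

\begin{remark}
Theorem \ref{main} for $P$ implies the same statement with the ends left off. Indeed, for large $s$ the contactomorphism $(a,z)\mapsto(\phi^{-s}(a),e^{-s}z)$ moves the knots and the formal isotopies into the interior of $P_0\times\R$.
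\end{remark}

\subsection{Knot diagrams}\label{fronts}
Let $X$ be $S^1$ or an open arc of $S^1$. We write $J^1(X)=X\times\R^2$, with coordinates $(x,y,z)$, contact form $dz-y\,dx$ and zero section $O=\{y=z=0\}$. A Legendrian link is determined by its \emph{front}, which is its projection to the $(x,z)$-coordinates. Generically the singularities of a front are cusps and crossings with distinct $x$-coordinates. We number the strands from the bottom and read the front from left to right as a word. The letters $l_i$, $r_i$ and $\sigma_i$ denote a left cusp, a right cusp and a crossing of the strands in positions $i$ and $i+1$.

By the Legendrian Reidemeister theorem \cite{SW}, see also \cite[Section 2]{RU}, a generic Legendrian isotopy changes this cyclic word only by the following moves and their mirror images in $x$ and $z$.
\begin{itemize}
\item[(0)] Two singularities at different heights exchange their $x$-order.
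\item[(I)] The word $l_{i+1}\sigma_ir_{i+1}$ is inserted or deleted.
\item[(II)] $l_{i+1}\leftrightarrow l_i\sigma_{i+1}\sigma_i$.
\item[(III)] $\sigma_i\sigma_{i+1}\sigma_i\leftrightarrow\sigma_{i+1}\sigma_i\sigma_{i+1}$.
\end{itemize}

A front becomes an ordinary knot diagram if we round the cusps and put the strand of smaller slope on top at each crossing. Suppose that an oriented front has $c_+$ upward and $c_-$ downward cusps. Then the framing $\pa_z$ differs from the blackboard framing by $-(c_++c_-)/2$ twists, and the \emph{rotation number}, the winding number of the tangent vector in the contact planes, is $(c_--c_+)/2$; see \cite[Section 3.5]{GE}.

\begin{lemma}\label{formal}
Two oriented Legendrian knots in $J^1(X)$ with isotopic oriented knot diagrams and the same numbers $c_\pm$ are formally Legendrian isotopic in $J^1(X)$.
\end{lemma}

\begin{proof}
Identify all tangent spaces with Euclidean $\R^3$ using the frame $(\pa_x+y\pa_z,\pa_y,\pa_z)$. The contact plane is then $e^\perp$, where $e=\pa_z$. The isotopy of diagrams gives a smooth isotopy $\kappa_t$ which respects the blackboard framings, and hence also the framings $e$. So there is a unit normal field $\nu\colon S^1\times[0,1]\to S^2$ along the knots $\kappa_t$ which equals $e$ for $t=0,1$.

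The unit tangent $u$ is a nowhere vanishing section of $\nu^*TS^2$. As $TS^2$ has Euler number $2$, the winding numbers of $u$ in $e^\perp$ at $t=0$ and $t=1$ differ by $\pm2\deg\nu$. They are the rotation numbers, which agree. Thus $\deg\nu=0$, and $\nu$ is homotopic to the constant map $e$ relative to the boundary. Lifting this homotopy to the unit tangent bundle of $S^2$ deforms $u$, relative to the boundary, into a field in $e^\perp$.
\end{proof}

\section{Rulings for Legendrian links in $J^1(S^1)$}\label{rulings}

Here we recall the invariant which will separate our knots. Fix an integer $m\ge1$ and a generic front. Consider a vertical line which misses the singularities. A \emph{state} on this line divides its points on the front into pairs of \emph{partners} and labels the points by elements of $\Z/m$, so that in each pair the upper label is the lower label plus one. Two pairs \emph{interlace} if the intervals which they span are neither disjoint nor nested.

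\begin{definition}
A \emph{ruling} is a locally constant choice of states on all such lines which obeys the following rules.
\begin{itemize}
\item The two strands at a cusp are partners. The other strands keep their partners and labels.
\item The two strands at a crossing are not partners, and the crossing is a pass or a switch. At a \emph{pass} all strands keep their partners and labels. At a \emph{switch} the state, read in terms of positions, is the same on both sides. A switch is permitted only if the two strands have equal labels and their pairs do not interlace.
\end{itemize}
We let $N_m$ be the number of rulings.
\end{definition}

In the usual terminology, $N_m$ counts $m$-graded normal rulings, summed over all Maslov potentials modulo $m$. The next theorem is from \cite{CP}, see also \cite[Section 3]{RU}. A reader who knows it may go on to Section \ref{covers}.

\begin{theorem}[Chekanov, Pushkar]\label{inv}
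The number $N_m$ is invariant under Legendrian isotopy of links in $J^1(S^1)$.
\end{theorem}

\begin{proof}
Each move takes place in a thin vertical strip. We fix states on the two sides of the strip and check that the number of extensions over it does not change. The rules are symmetric under reflection in $x$, and under reflection in $z$ if the labels are negated, so mirror images need no separate treatment.

(0) The rules at the two singularities are independent unless both are crossings and involve the same two pairs. In that case the labels agree at one crossing if and only if they agree at the other. If they disagree, both crossings are passes. If they agree, the two crossings allow exactly the same changes of state, so their order is irrelevant.

(I) The cusps force the crossing to be a switch, and this determines the labels of the new pair. The switch is permitted, since a pair of adjacent points interlaces no other pair.

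(II) A switch at $\sigma_{i+1}$ would make partners meet at $\sigma_i$, so $\sigma_{i+1}$ is a pass. The pairs at $\sigma_i$ then interlace, so $\sigma_i$ is a pass too. The outcome is that of $l_{i+1}$.

(III) If two of the three strands are partners, their pair must occupy the positions $i$ and $i+2$ on both sides of the middle crossing. This would be a switch of interlaced pairs, so neither word has an extension. Otherwise let $a,b,c$ be the partners of the points $i,i+1,i+2$ on the left. Order the other positions by going down from $i-1$ to the bottom and then down from the top to $i+3$. Put $[uv]=1$ if $u$ precedes $v$ and their partners have equal labels, and $[uv]=0$ otherwise. A crossing whose lower and upper strands have partners $u$ and $v$ may be a switch exactly when $[uv]=1$. Sorting the eight choices of passes and switches by the order of the partners on the right gives the following numbers of extensions.
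\[
\begin{array}{c|c|c}
 & \sigma_i\sigma_{i+1}\sigma_i & \sigma_{i+1}\sigma_i\sigma_{i+1}\\ \hline
abc & [ab][bc]+[ac] & [ab][bc]+[ac]\\
bac & [ab][bc]+[ba][ac] & [ac][bc]\\
acb & [ab][ac] & [ab][bc]+[ac][cb]\\
bca,\ cab,\ cba & [bc],\ [ab],\ 1 & [bc],\ [ab],\ 1
\end{array}
\]
Both entries for $bac$ equal $1$ if the three labels agree and $c$ comes last, and equal $0$ otherwise. The same holds for $acb$ with $a$ coming first.
\end{proof}

\section{Coverings of $P\times\R$}\label{covers}

We now relate $P\times\R$ to $J^1(S^1)$. The first lemma is a change of coordinates, and the second applies it to an annulus covering $P$.

\begin{lemma}\label{coord}
Let $\theta$ be a $1$-form on $A=X\times\R$ such that $d\theta$ vanishes nowhere and the restriction of $\theta$ to $X\times\{0\}$ is exact. Then $(A\times\R,dz-\theta)$ is contactomorphic to an open neighborhood of $O$ in $J^1(X)$, by a map which preserves the coordinate $x\in X$.
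\end{lemma}

\begin{proof}
Take a primitive of $\theta$ on $X\times\{0\}$ and extend it to a function $g(x,t)$ on $A$ by integrating $\theta$ along the lines $\{x\}\times\R$. Then $\theta-dg=y(x,t)\,dx$ with $y(x,0)=0$, and $\pa_ty\ne0$ because $d\theta\neq0$. The required map is $(x,t,z)\mapsto(x,y(x,t),z-g(x,t))$.
\end{proof}

\begin{lemma}\label{cover}
For each nontrivial $\gamma\in\pi_1(P)$ there are an open neighborhood $W$ of $O$ in $J^1(S^1)$ and a covering map $p\colon W\to P\times\R$, preserving the contact structures, such that
\begin{itemize}
\item[(a)] $x\colon W\to S^1$ is a homotopy equivalence and $p|_O$ is freely homotopic to $\gamma$,
\item[(b)] the group $G$ of deck transformations is finite,
\item[(c)] $p$ is injective on a neighborhood $V$ of $O$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q\colon A\to P$ be the covering associated to the subgroup $\langle\gamma\rangle$. The surface $A$ is orientable with fundamental group $\Z$, so we may write $A=S^1\times\R$, with $S^1\times\{0\}$ representing $\gamma$.

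We claim that each of the two halves $E$ into which this circle cuts $A$ has infinite area. Take a sequence in $E$ which leaves every compact set. After passing to a subsequence, its image converges to a point of $P$ or to a puncture. In the first case a small closed disk around the limit has infinitely many lifts meeting $E$. Only finitely many of them meet $\pa E$, and the rest lie in $E$. In the second case choose a punctured disk $D$ around the puncture which misses $q(\pa E)$. Some component of $q^{-1}(D)$ meets $E$ and so lies in $E$. It covers $D$, which has infinite area by \eqref{area}. This proves the claim.

By Stokes' theorem, the function $t\mapsto\int_{S^1\times\{t\}}q^*\theta$ therefore takes all real values. Translating $t$, we may assume that it vanishes at $0$. Lemma \ref{coord} now identifies $A\times\R$ with a neighborhood $W$ of $O$, and $p=q\times\mathrm{id}$ satisfies (a).

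The normalizer $H$ of a nontrivial cyclic subgroup $\langle\gamma\rangle$ of a free group is infinite cyclic. Hence $G\cong H/\langle\gamma\rangle$ is finite, which is (b).

Property (c) is obtained by general position. The pairs of distinct points with the same image under $p$ form a submanifold of codimension $3$ in $W\times W$, whereas pairs of distinct points of $S^1$ form a surface. By multijet transversality \cite[Theorem II.4.13]{GG}, $p$ is thus injective on the curve $\{(x,f'(x),f(x))\}\subset W$ for a generic small function $f$. The contact change of coordinates $(x,y,z)\mapsto(x,y-f'(x),z-f(x))$ turns this curve into $O$ and preserves (a) and (b). Finally, a local diffeomorphism which is injective on a compact set is injective on a neighborhood of it.
\end{proof}

\section{Examples}\label{examples}

It remains to construct knots in $J^1(S^1)$ and to project them to $P\times\R$. Let
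\[
\tS=l_4\sigma_3r_2,\qquad \tZ=l_2\sigma_3r_4.
\]
Each of these tangles consists of two arcs which exchange the positions $2$ and $3$, see Figure \ref{fig}. Given $n\ge1$, put
\[
T_j=l_2\,\sigma_1\,\tS^{n+j}\,\tZ^{n-j}\,\sigma_1\sigma_1\,r_2,\qquad j=1,\dots,n,
\]
with one strand entering on the left. The front $T_j$ is a single arc. It runs through the letters $\tS$ and $\tZ$ to the last cusp, returns through them to the first cusp, and leaves to the right along the bottom. We orient it in this way and close it up in two different manners. Joining its ends around the cylinder gives a knot $\Lambda_j$ which winds once around $J^1(S^1)$. The word $l_1T_jr_1$ gives a null-homotopic knot $L_j$, which can be drawn in $J^1(X)$ for any given $X$.

\begin{figure}[ht]
\begin{tikzpicture}[yscale=0.85,fl/.style={out=0,in=180}]
\begin{scope}[thick]
\draw (0,0)--(1,0) to[fl] (2,1)--(4.1,1);
\draw (2.9,2) to[fl] (4.1,1);
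\draw (2.9,2)--(7.1,2);
\draw (5.9,1) to[fl] (7.1,2);
\draw (5.9,1)--(8,1) to[fl] (9,0) to[fl] (10,1) to[fl] (10.8,1.5);
\draw (0.2,1.5) to[fl] (1,2)--(2,2) to[fl] (2.8,1.5)--(4.2,1.5)
  to[fl] (5,1) to[fl] (5.8,1.5)--(7.2,1.5)
  to[fl] (8,2)--(10,2) to[fl] (10.8,1.5);
\draw (0.2,1.5) to[fl] (1,1) to[fl] (2,0)--(8,0)
  to[fl] (9,1) to[fl] (10,0)--(11,0);
\end{scope}
\draw[dashed] (2,0.7) rectangle (8,2.3);
\draw[dashed] (5,0.7)--(5,2.3);
\node at (3.5,2.65) {$\tS$};
\node at (6.5,2.65) {$\tZ$};
\end{tikzpicture}
\caption{The front $l_2\sigma_1\tS\tZ\sigma_1\sigma_1r_2$. In $T_j$ the first box occurs $n+j$ times and the second $n-j$ times.}
\label{fig}
\end{figure}

\begin{lemma}\label{model}
The knots $\Lambda_1,\dots,\Lambda_n$ are formally Legendrian isotopic in $J^1(S^1)$, and the knots $L_1,\dots,L_n$ are formally Legendrian isotopic in $J^1(X)$. No two knots of either family are Legendrian isotopic in $J^1(S^1)$.
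\end{lemma}

\begin{proof}
In both $\tS$ and $\tZ$ two embedded arcs cross once, and the arc which enters in position $2$ is on top. So $\tS$ and $\tZ$ are isotopic as knot diagrams. Followed from left to right, $\tS$ has two upward cusps on this arc and $\tZ$ has two downward cusps on the other arc. In $T_j$ the two arcs are oppositely oriented, so replacing a $\tZ$ by an $\tS$ does not change $c_\pm$. Lemma \ref{formal} gives the formal isotopies.

A Legendrian isotopy between two of the $\Lambda_j$ stays below some circle $C=\{y=0,\ z=\mathrm{const}\}$, and so gives an isotopy of the links $\Lambda_j\cup C$. By Theorem \ref{inv} it is enough to prove that
\begin{equation}\label{count}
N_m(\Lambda_j\cup C)=N_m(L_j)=
\begin{cases}2m&\text{if $m$ divides $2j$,}\\ m&\text{otherwise,}\end{cases}
\end{equation}
since these numbers determine $j$.

Both fronts consist of $T_j$ and one strand above it, suitably closed up. The two strands to the left of $T_j$ are partners. Adding a constant to all labels accounts for a factor $m$, so we assume that their labels are $0$ and $1$. After the first cusp of $T_j$ we have the outer pair $\{1,4\}$ and the inner pair $\{2,3\}$. Call this pairing $\pi$.

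In $\tS$ and in $\tZ$ a pass is incompatible with the two cusps. The crossing is therefore a switch between the disjoint pairs $\{2,3\}$ and $\{4,5\}$. It follows that each of these letters requires the pairing $\pi$ on both sides, and that a state with this pairing extends uniquely across it. Since the labels at a switch agree, $\tS$ raises the labels of the inner pair by one and $\tZ$ lowers them by one.

The first crossing of $T_j$ thus has $\pi$ on both sides. It is a switch of nested pairs, and the inner pair starts with the labels $0,1$. It arrives at $\sigma_1\sigma_1$ with the labels $2j,2j+1$. The last cusp requires $\pi$ again, so these two crossings are both passes or both switches. The first choice is always permitted, and the second exactly when $2j=0$ in $\Z/m$. In either case the outer pair leaves with the labels $0,1$, and the ruling closes up. This proves \eqref{count}.
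\end{proof}

We can now prove the result stated in the introduction.

\begin{theorem*}
Let $h\in H_1(P\times\R)$ and $k\ge1$. Then $h$ is represented by $k$ Legendrian knots, any two of which are formally Legendrian isotopic and no two of which are Legendrian isotopic.
\end{theorem*}

\begin{proof}
For small $\epsilon>0$ the contactomorphism $(x,y,z)\mapsto(x,\epsilon y,\epsilon z)$ moves the knots and the formal isotopies of Lemma \ref{model} into any prescribed neighborhood of $O$.

Suppose first that $h=0$ and $\pi_1(P)$ is abelian, so that $P$ is a plane or an annulus. Then $P\times\R$ is itself a neighborhood of $O$ in some $J^1(X)$. For the plane this is Lemma \ref{coord}, and for the annulus it is Lemma \ref{cover} with $\gamma$ a generator. We take $n=k$ and use the knots $L_1,\dots,L_k$.

In every other case $h$ is represented by a nontrivial $\gamma\in\pi_1(P)$, where for $h=0$ we take a commutator. Let $p$, $W$, $G$ and $V$ be as in Lemma \ref{cover}, and let $n=k|G|$. Place $\Lambda_1,\dots,\Lambda_n$ and the formal isotopies between them in $V$. As $p|_V$ is a contact embedding, the curves $K_j=p(\Lambda_j)$ are formally isotopic Legendrian knots. By (a) they are freely homotopic to $\gamma$, so they represent $h$.

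Suppose that $K_i$ is Legendrian isotopic to $K_j$. Lift the isotopy to $W$, starting at $\Lambda_i$. A lift of a Legendrian embedding is a Legendrian embedding, so we get a Legendrian isotopy from $\Lambda_i$ to some lift $\Lambda'$ of $K_j$. Choose $w\in\Lambda_j$ and $w'\in\Lambda'$ over the same point of $K_j$. Both $\Lambda_j$ and $\Lambda'$ generate $\pi_1(W)$, and therefore
\[
p_*\pi_1(W,w)=\langle[K_j]\rangle=p_*\pi_1(W,w').
\]
Hence some $\tau\in G$ takes $w$ to $w'$, and $\Lambda'=\tau(\Lambda_j)$ by uniqueness of lifts.

For fixed $j$ and $\tau$, Lemma \ref{model} shows that at most one $\Lambda_i$ is Legendrian isotopic to $\tau(\Lambda_j)$. So each Legendrian isotopy class contains at most $|G|$ of the $k|G|$ knots $K_j$, and at least $k$ classes occur.
\end{proof}

\begin{example}
The proof produces such knots in every nontrivial free homotopy class. If $\gamma$ is not a proper power, then $G$ is trivial and the knots $K_j$ are all distinct. This applies to the commutator of the standard generators of the once punctured torus. It gives families which are null-homologous but not null-homotopic, like those at the end of \cite{BJ}.
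\end{example}

\begin{thebibliography}{99}

\bibitem{BJ}
J. Bj\"orklund, Legendrian contact homology in the product of a punctured Riemann surface and the real line, J. London Math. Soc. 94 (2016), 970--992; arXiv:1108.1568.

\bibitem{CH}
Yu. Chekanov, Differential algebra of Legendrian links, Invent. Math. 150 (2002), 441--483.

\bibitem{CP}
Yu. Chekanov and P. Pushkar, Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures, Russian Math. Surveys 60 (2005), 95--149.

\bibitem{CN}
V. Chernov and S. Nemirovski, Legendrian links, causality, and the Low conjecture, Geom. Funct. Anal. 19 (2010), 1320--1333.

\bibitem{CS}
V. Chernov and R. Sadykov, Virtual Legendrian isotopy, arXiv:1406.0875.

\bibitem{ER}
N. M. Eagles and Z. Rong, Invariants of Legendrian knots in thickened convex surfaces, arXiv:2604.22053.

\bibitem{EES}
T. Ekholm, J. Etnyre and M. Sullivan, Legendrian contact homology in $P\times\R$, Trans. Amer. Math. Soc. 359 (2007), 3301--3335.

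\bibitem{EL}
Y. Eliashberg, Invariants in contact topology, Proceedings of the International Congress of Mathematicians (Berlin, 1998), Vol. II, 327--338.

\bibitem{EFM}
J. Epstein, D. Fuchs and M. Meyer, Chekanov--Eliashberg invariants and transverse approximations of Legendrian knots, Pacific J. Math. 201 (2001), 89--106.

\bibitem{ENV}
J. Etnyre, L. Ng and V. V\'ertesi, Legendrian and transverse twist knots, J. Eur. Math. Soc. 15 (2013), 969--995; arXiv:1002.2400.

\bibitem{FU}
D. Fuchs, Chekanov--Eliashberg invariant of Legendrian knots: existence of augmentations, J. Geom. Phys. 47 (2003), 43--65.

\bibitem{GE}
H. Geiges, An Introduction to Contact Topology, Cambridge University Press, 2008.

\bibitem{GG}
M. Golubitsky and V. Guillemin, Stable Mappings and Their Singularities, Springer, 1973.

\bibitem{NT}
L. Ng and L. Traynor, Legendrian solid-torus links, J. Symplectic Geom. 2 (2004), 411--443.

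\bibitem{RU}
D. Rutherford, HOMFLY-PT polynomial and normal rulings of Legendrian solid torus links, Quantum Topol. 2 (2011), 183--215; arXiv:1006.3285.

\bibitem{SW}
J. \'Swi\c{a}tkowski, On the isotopy of Legendrian knots, Ann. Global Anal. Geom. 10 (1992), 195--207.

\end{thebibliography}
\end{document}
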